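\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dO}{{\partial\Omega}}
\numberwithin{equation}{section}

\begin{document}

\title[A priori estimates and blow-up rates]{A priori estimates and blow-up rates\\
for a parabolic problem with competing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=\Delta u-\lambda|u|^{p-1}u$ in a bounded domain with the
boundary condition $u_\nu=|u|^{r-1}u$. For Sobolev subcritical $r$ and the whole range
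in which the boundary source dominates, we prove a priori estimates and the exact blow-up
rate $(T-t)^{-1/(2(r-1))}$ for all solutions, including sign-changing ones.
In the balanced case $p=2r-1$, $\lambda=r$, positive solutions are known to be global in one
space dimension. We show that in higher dimensions they all blow up, and that every blow-up is of type~II.
In strictly mean convex domains their exact rate is $(T-t)^{-1/(r-1)}$, provided
$r<(n+3)/(n-1)$ and $r<3$.
The proofs rely on boundary layer multipliers and an iteration of local energy estimates.

\vskip 0.2cm
{\bf AMS Classification:} 35K61; 35K58; 35B44; 35B45.
\vskip 0.1cm

{\bf Keywords:} Nonlinear boundary condition, absorption, a priori estimates,
blow-up rate, type II blow-up
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be a bounded smooth domain with outer unit normal $\nu$,
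and let $p,r>1$, $\lambda\ge0$. We are concerned with the problem
\begin{equation}\label{P}
\begin{aligned}
u_t&=\Delta u-\lambda|u|^{p-1}u &\quad&\hbox{in }\Omega\times(0,T),\\
u_\nu&=|u|^{r-1}u &&\hbox{on }\dO\times(0,T),\\
u(\cdot,0)&=u_0\in L_\infty(\Omega),
\end{aligned}
\end{equation}
where a source on the boundary competes with absorption in the interior.
Throughout, $u(t)=u(\cdot,t)$ is the maximal solution, $T=T_{max}(u_0)\le\infty$ is its
existence time, and negative powers of $T-t$ are zero if $T=\infty$.
We ask how fast $u$ blows up when $T<\infty$, and whether
\begin{equation}\label{AE}
\|u(t)\|_\infty\le C(\delta,c_0)\quad\hbox{for }\ 0\le t<T-\delta,\quad \|u_0\|_\infty\le c_0.
\end{equation}
The energy
$$E(u)=\int_\Omega\Bigl(\frac12|\nabla u|^2+\frac\lambda{p+1}|u|^{p+1}\Bigr)dx
-\frac1{r+1}\int_\dO|u|^{r+1}\,dS$$
satisfies $\frac d{dt}E(u(t))=-\|u_t(t)\|_2^2$.

\subsection{Known results}

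For the model equation $u_t-\Delta u=|u|^{p-1}u$ with Dirichlet conditions,
estimates of the form \eqref{AE} go back to Cazenave and Lions \cite{CL84}, and the full
subcritical range was reached by Quittner \cite{Q99}. The blow-up rate in this range is due to
Giga and Kohn \cite{GK87}, Giga, Matsui and Sasayama \cite{GMS04} and,
for sign-changing solutions in nonconvex domains, Miura, Takahashi and Zhanpeisov \cite{MTZ25}.
The starting point of these proofs is an inequality of Ambrosetti--Rabinowitz type,
obtained by testing the equation with $u$.

Problem \eqref{P} was studied by Chipot, Fila and Quittner \cite{CFQ91}, and later in \cite{RBT01,AMTR02}.
Some of its solutions blow up if
\begin{equation}\label{C}
p<2r-1\qquad\hbox{or}\qquad p=2r-1,\ \ \lambda<r.
\end{equation}
If $\lambda>0$ and $p>2r-1$, or if $p=2r-1$ and $\lambda>r$, then none of them does.
The inequality just mentioned is lost as soon as $p>r$ and $\lambda>0$:
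the energy then tends to $+\infty$ along every ray, although \eqref{C} implies $\inf E=-\infty$.

The state of the art for subcritical $r$, that is $(n-2)r<n$, is summarized in \cite{Q}.
Under condition \eqref{C}, estimate \eqref{AE} is known if $p<r$ \cite{QS03,CQ04}, if $n=1$,
and if $u\ge0$ and $p<2r-1$. In the last case it follows, together with the blow-up rate,
from the Liouville theorem in \cite{Q24} and the method of \cite{PQS07}.
For $n>1$, two questions are left open in \cite{Q}: the validity of \eqref{AE} for
sign-changing solutions if $p\ge r$, and finite time blow-up for data of low energy if $p>r$.
In the balanced case
\begin{equation}\label{B}
p=2r-1,\qquad\lambda=r,
\end{equation}
positive solutions are global and unbounded if $n=1$, see \cite{CFQ91,FVW05}.

\subsection{The case of a dominating source}

Our first result answers both questions and also determines the blow-up rate.
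We know of no earlier rate estimate for sign-changing solutions of \eqref{P}
in this generality, even for $\lambda=0$.

\begin{theorem}\label{thm1}
Assume $(n-2)r<n$ and \eqref{C}. If $\|u_0\|_\infty\le c_0$, then
\begin{equation}\label{rate1}
\|u(t)\|_\infty\le C(c_0)\bigl(1+(T-t)^{-\frac1{2(r-1)}}\bigr),\qquad 0\le t<T.
\end{equation}
In particular, \eqref{AE} holds. Moreover, there are $c,C_*>0$, independent of $u_0$, such that
$\|u(t)\|_\infty\ge c(T-t)^{-\frac1{2(r-1)}}$ if $T-t<c$, and
\begin{equation}\label{Elow}
E(u(t))\ge-C_*\bigl(1+(T-t)^{-\frac{r+1}{2(r-1)}}\bigr),\qquad 0<t<T.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
Under the assumptions of Theorem~\ref{thm1} the following is true.

(i) If $E(u(t))<-C_*$ for some $t>0$, then $T<\infty$.

(ii) If $T<\infty$, then $E(u(t))\le-c\,(T-t)^{-(\frac1{r-1}+1-\frac n2)}$ for some $c>0$
and all $t$ close to $T$. Hence $E(u(t))\to-\infty$.

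(iii) The map $T_{max}:L_\infty(\Omega)\to(0,\infty]$ is continuous.
Global solutions are bounded and their $\omega$-limit sets consist of steady states.
\end{corollary}

\begin{remark}\rm
One cannot take $C_*=0$ in (i). Indeed, any fixed smooth $\bar u>0$ with $\bar u_\nu\ge\bar u^r$
is a supersolution if $\lambda$ is large, while small positive constants have negative
energy if $p>r$.
\qed\end{remark}

\subsection{The balanced case}

Under \eqref{B}, the equation and the boundary condition are invariant under the scaling
$u\mapsto\rho^{1/(r-1)}u(\rho x,\rho^2t)$. The rate in \eqref{rate1} is the self-similar one (type~I),
and any faster blow-up is said to be of type~II.
It turns out that the one-dimensional behavior does not persist for $n\ge2$.

\begin{theorem}\label{thm2}
Assume \eqref{B} and $n\ge2$.

(i) If $u_0\ge0$ and $u_0\not\equiv0$, then $T<\infty$.

(ii) There is $c>0$ such that every solution satisfies
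$\|u(t)\|_\infty\ge c(T-t)^{-\frac1{r-1}}$ if $T-t<c$. Thus blow-up is always of type II.

(iii) Let the mean curvature of $\dO$ be positive, and let
\begin{equation}\label{r2}
r<3,\qquad r<\frac{n+3}{n-1}.
\end{equation}
If $0\le u_0\le c_0$, then
\begin{equation}\label{rate2}
\|u(t)\|_\infty\le C(c_0)\bigl(1+(T-t)^{-\frac1{r-1}}\bigr),\qquad0\le t<T.
\end{equation}
\end{theorem}

For $n\ge3$, condition \eqref{r2} covers all subcritical $r$. For $n\ge4$ it also covers
the critical exponent $n/(n-2)$ and some supercritical ones.
In the setting of (iii), all positive solutions therefore blow up at one and the same type~II rate.
By contrast, the type~II solutions constructed in \cite{WYZZ24} for $\lambda=0$
require the critical exponent.

\begin{remark}\rm {\bf The exponent $(n+3)/(n-1)$.}
This remark is formal and is not used in the proofs.
Put $a=1/(r-1)$. In a half-space $\{y>0\}$, the balanced problem has the steady states
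$(a/(y+\delta))^a$, $\delta>0$, all of zero energy. Let $r<3$ and let $\delta$ vary slowly along $\dO$.
Then $w=\delta^{1/2-a}$ should obey
$$w_t=\Delta_\dO w+cHw^{(r+1)/(3-r)},$$
where $H$ is the mean curvature. The second inequality in \eqref{r2} says that this equation is
subcritical in dimension $n-1$, and \eqref{rate2} is its type~I rate.
\qed\end{remark}

\begin{remark}\rm {\bf The method and its limits.}
Our substitute for the Ambrosetti--Rabinowitz inequality is Proposition~\ref{propK}.
It is derived from multipliers supported in a thin boundary layer.
One of them is of Pohozaev type; a global multiplier of this kind is used in \cite{Q}
for the Schr\"odinger--Poisson--Slater problem. For $p=2r-1$ we also complete a square in the
energy, a classical device of Bogomolny and of Modica and Mortola.
We need neither a monotonicity formula nor a Liouville theorem.
An iteration of local energy inequalities has recently been used by Guo, Ouyang and Xie \cite{GOX26}
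for nonnegative solutions of a fractional equation, in combination with an elliptic Liouville theorem.

We do not prove \eqref{rate2} for sign-changing solutions, for general domains, or for $n=2$ and $r\ge3$.
The question in \cite{Q} on finite time blow-up for the Schr\"odinger--Poisson--Slater
problem is not settled here either.
\qed\end{remark}

\section{Proofs}

We put $a=1/(r-1)$, $k=a+1$, $d(x)={\rm dist}(x,\dO)$ and
$$g(u)=|u|^{r-1}u,\quad G(u)=\frac{|u|^{r+1}}{r+1},\quad
f(u)=\lambda|u|^{p-1}u,\quad F(u)=\frac{\lambda|u|^{p+1}}{p+1}.$$
The argument $u$ is often omitted. Note that $a(r+1)=2a+1$.
The assumptions of Theorem~\ref{thm1} are called {\it Case~I}, and those of
Theorem~\ref{thm2}(iii) {\it Case~II}. In Case~II we may assume $u_0\not\equiv0$, so that $u>0$
on $\overline\Omega\times(0,T)$; we also have $2a>1$. Set
$$\beta:=2a+1\ \hbox{ in Case I},\qquad \beta:=4a\ \hbox{ in Case II},\qquad\mu:=\beta+1-n.$$
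The restrictions on $r$ give $\mu>0$ in both cases.
Unless stated otherwise, positive constants $c,C$ depend only on $\Omega,p,r,\lambda$.

\subsection{Auxiliary results}

Solutions are classical up to the boundary for $t>0$, and they depend continuously on $u_0$.
We use the comparison principle for Lipschitz weak sub- and supersolutions, and the following standard facts.

\begin{lemma}\label{lem1}
(i) If $M\ge1$ and $\|u(s)\|_\infty\le M$, then $u$ exists and satisfies $|u|\le2M$ on $[s,s+cM^{-2/a}]$.

(ii) Let $p\le2r-1$, $\rho^2\le\min(1,t)$ and $|u|\le M\rho^{-a}$ on $\Omega\times[t-\rho^2,t]$. Then
$|u(x,t)-u(x',t)|\le C(M)\rho^{-a}(|x-x'|/\rho)^{1/2}$.

(iii) Let $p=2r-1$, $\lambda>0$, $t\ge R^2$ and $\rho=\min(d(x),R)$. Then
\begin{equation}\label{KO}
|u(x,t)|+\rho|\nabla u(x,t)|\le C\rho^{-a}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|u|$ is subcaloric, the representation by the Neumann heat kernel gives
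$\|u(t)\|_\infty\le\|u(s)\|_\infty+C\sqrt{t-s}\,\sup_{[s,t]}\|u\|_\infty^r$ for $t-s\le1$. This yields (i).
Assertion (ii) is the H\"older estimate for the heat equation with bounded source and bounded
Neumann data, applied after rescaling by $\rho$.
In (iii), the Keller--Osserman bound for $|u|$ follows by comparison with
$C(\rho/(\rho^2-|x'-x|^2))^a+Ct^{-a/2}$ in the ball $|x'-x|<\rho$.
The bound for $\nabla u$ then follows from interior estimates.
\end{proof}

Near $\dO$ we write $x=\xi-y\nu(\xi)$, where $\xi\in\dO$, $y=d(x)\le y_0$ and $y_0<1$ is small.
Then $dx=J\,dS(\xi)\,dy$ with a smooth $J=1+O(y)$, and
$$\nabla v\cdot\nabla w=v_yw_y+\nabla'v\cdot\nabla'w.$$
Here the last term is an inner product of $\nabla_\xi v$ and $\nabla_\xi w$ which depends smoothly on $(\xi,y)$.
In Case~II we take $y_0$ so small that $H:=-\Delta d\ge c$ for $y\le y_0$.

Given $R\in(0,1]$, a positive Lipschitz function $\psi$ on $\overline\Omega$ is called an {\it $R$-weight}
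if $|\nabla\psi|\le\psi/R$. We only need the weights $\psi\equiv1$ and $e^{-|x-x_1|/R}$, $x_1\in\dO$.
Put $D_\psi=\int_\Omega\psi u_t^2$. In Case~I let $m_\psi=\int_\dO\psi$ and
$$E_\psi=\int_\Omega\psi\Bigl(\frac{|\nabla u|^2}2+F\Bigr)-\int_\dO\psi G,\qquad
A_\psi=\int_\Omega\psi(|\nabla u|^2+F)+\int_\dO\psi G.$$
In Case~II we have $F=g^2/2$ and $f=gg'$. Fix a smooth field $\bn$ on $\overline\Omega$ with $|\bn|\le1$ and
$\bn=\nabla d$ for $d\le y_0$. Let $\bz=\nabla u+g\bn$, $m_\psi=\int_\dO\psi+R^{-1}\int_\Omega\psi$ and
\begin{align*}
E_\psi&=\int_\Omega\psi\Bigl(\frac{|\bz|^2}2+G\,{\rm div}\,\bn+\frac{1-|\bn|^2}2g^2\Bigr),\\
A_\psi&=\int_\Omega\psi\bigl(|\bz|^2+G+(1-|\bn|^2)g^2\bigr).
\end{align*}
The density of this $E_\psi$ equals $\frac12|\nabla u|^2+F+{\rm div}(G\bn)$.
Hence in both cases $E_\psi=E$ if $\psi\equiv1$, and $E_\psi\le CA_\psi$.
Differentiation in time gives $E_\psi'=-D_\psi-\int_\Omega u_t\nabla u\cdot\nabla\psi$ in Case~I,
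and the same formula with $\bz$ in place of $\nabla u$ in Case~II. Therefore
\begin{equation}\label{dE}
E_\psi'\le-\frac12D_\psi+\frac1{2R^2}A_\psi.
\end{equation}

\subsection{Coercivity estimates}

\begin{proposition}\label{propK}
In Cases I and II there are $c_1,C_1>0$ and $\sigma\in(0,1)$ with the following property.
If $\psi$ is an $R$-weight, $R^2\le t<T$ and $0<\delta\le\sigma R$, then at time $t$
\begin{equation}\label{K}
c_1A_\psi\le E_\psi+C_1S,\qquad S:=\delta^2D_\psi+\delta^{-\beta}m_\psi.
\end{equation}
\end{proposition}

In the proof, $\eps\in(0,y_0)$ is a small parameter and $\cR$ stands for any quantity such that
$$|\cR|\le C\eps A_\psi+C_\eps S,\qquad C\hbox{ independent of }\eps.$$
It suffices to show $A_\psi\le CE_\psi+\cR$ with $\sigma=\sigma(\eps)$, and then to fix $\eps$ small.
For a layer $\{y<\ell\}$ with $\ell\le\eps R$ we write
$$\la w\ra:=\int_\dO\int_0^\ell\psi(\xi)\,w(\xi,y)\,dy\,dS(\xi).$$
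In such a layer, $\psi(x)J/\psi(\xi)=1+O(\eps)$ and $|\nabla\log(\psi(\xi)/J)|\le C/R$.

\begin{proof}[Proof of Proposition~\ref{propK} in Case I]
{\it Step 1.}\/ Let $K=e^{1/\eps}$, $\sigma=\eps/K$, $\ell=K\delta$ and
$\chi(y)=\min\{1,(1-\eps\log(y/\delta))_+\}$. Then $\chi(\ell)=0$ and $|\chi'|\le2\eps/(y+\delta)$.
Consider Lipschitz functions $\omega$ satisfying
\begin{equation}\label{adm}
\la\omega^2/(y+\delta)^2\ra\le C(A_\psi+S).
\end{equation}
Clearly $\omega=yu_y$ is such a function. So is $\omega=u$, because of the Hardy inequality
$$\int_0^\ell\frac{u^2}{(y+\delta)^2}\,dy\le\frac2\delta u^2(\xi,0)+4\int_0^\ell u_y^2\,dy$$
and the estimate $u^2/\delta\le|u|^{r+1}+\delta^{-2a-1}$.
Test the equation with $\psi(\xi)\chi\omega/J$. By \eqref{adm} and the Cauchy inequality, the terms
$\la|u_t\omega|\ra$, $R^{-1}\la|\omega\nabla u|\ra$ and $\la|\chi'u_y\omega|\ra$ are of type $\cR$. Hence
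\begin{equation}\label{test1}
\la\chi(u_y\omega_y+\nabla'u\cdot\nabla'\omega+f\omega)\ra-\int_\dO\psi g\omega=\cR.
\end{equation}

{\it Step 2.}\/ Put $N=\la\chi u_y^2\ra$, $\Theta=\la\chi|\nabla'u|^2\ra$, $P=\la\chi F\ra$, $B=\int_\dO\psi G$ and
$X=\int_\Omega\psi(1-\chi)(\frac12|\nabla u|^2+F)\ge0$. For $\omega=yu_y$ we have
$$\nabla u\cdot\nabla\omega+f\omega=u_y^2+y\,\partial_y\bigl(\tfrac12|\nabla u|^2+F\bigr)+O(y|\nabla u|^2).$$
Since $(y\chi)'=\chi+O(\eps)$, identity \eqref{test1} gives $N=\Theta+2P+\cR$.
For $\omega=u$ it gives $N+\Theta+(p+1)P=(r+1)B+\cR$. Thus
\begin{equation}\label{NB}
N=\Theta+2P+\cR,\qquad(r+1)B=2\Theta+(p+3)P+\cR.
\end{equation}
As $E_\psi=\frac12(N+\Theta)+P-B+X+\cR$, we infer
$$E_\psi=\frac{r-1}{r+1}\Theta+\frac{2r-1-p}{r+1}P+X+\cR,\qquad A_\psi\le C(\Theta+P+X)+\cR.$$
This finishes the proof if $p<2r-1$ or $\lambda=0$. In the remaining case it is enough to show
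$P\le C\Theta+\cR$.

{\it Step 3.}\/ Let $p=2r-1$ and $\kappa:=\sqrt{\lambda/r}\in(0,1)$. Then $2F=\kappa^2g^2$ and $f=\kappa^2gg'$.
Set $z=u_y+\kappa g$ and $Z=\la\chi z^2\ra$. Note that $\la z^2\ra\le CA_\psi$, and that
$\la\chi'g\omega\ra=\cR$ whenever \eqref{adm} holds. Therefore
$$\tfrac12N+P=\tfrac12Z-\kappa\la\chi\,\partial_yG\ra=\tfrac12Z+\kappa B+\cR.$$
Inserting \eqref{NB} we get
\begin{equation}\label{PZ}
2(1-\kappa)P\le\tfrac12Z+\Theta+\cR.
\end{equation}
By \eqref{KO}, $b:=\kappa g'(u)$ satisfies $0\le b\le L/y$ in the layer, with $L$ independent of $\eps$.
Let $\gamma=L^2+1$ and
$$\omega(\xi,y):=y^{-\gamma}\int_0^ys^\gamma z(\xi,s)\,ds
=u+y^{-\gamma}\int_0^ys^{\gamma-1}(\kappa sg-\gamma u)\,ds.$$
Then $\omega(\xi,0)=0$ and $\omega_y+\gamma\omega/y=z$. Hardy's inequality gives
$\la\omega^2/y^2\ra\le4\la z^2\ra$, so \eqref{adm} holds. The second formula for $\omega$ shows that
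$$|\nabla_\xi\omega|\le|\nabla_\xi u|+\frac{L+\gamma}y\int_0^y|\nabla_\xi u|\,ds.$$
Since $\chi$ is nonincreasing, Hardy's inequality also gives $\la\chi|\nabla'\omega|^2\ra\le C\Theta$.
Next, $u_y\omega_y+f\omega=z(\omega_y+b\omega)-\kappa(g\omega)_y$. Hence \eqref{test1} implies
$$\la\chi z(\omega_y+b\omega)\ra\le C\Theta+\cR.$$
On the other hand,
$$z(\omega_y+b\omega)\ge\frac12\omega_y^2-\frac{L^2}{2y^2}\omega^2+\frac\gamma{2y}(\omega^2)_y,\qquad
\la\chi(\omega^2)_y/y\ra\ge\la\chi\omega^2/y^2\ra.$$
Thus $\la\chi z(\omega_y+b\omega)\ra\ge\frac12\la\chi(\omega_y^2+\omega^2/y^2)\ra\ge cZ$.
We obtain $Z\le C\Theta+\cR$, and \eqref{PZ} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propK} in Case II]
{\it Step 1.}\/ Let $\sigma=\eps^2$ and $\ell=\eps R$. Choose a smooth $\chi(y)\in[0,1]$ with
$\chi=1$ on $[0,\ell/2]$, $\chi(\ell)=0$ and $|\chi'|\le C/\ell$. Put $z=\bz\cdot\bn=u_y+g$ and
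$$W=\la\chi|\bz|^2\ra,\qquad Q=\la\chi HG\ra,\qquad\cN=\la\chi\,yg'|\bz|^2\ra.$$
By \eqref{KO}, the set $\{d\ge\ell/2\}$ contributes at most
$C_\eps R^{-2a-1}m_\psi\le C_\eps\delta^{-4a}m_\psi$ to $E_\psi$ and to $A_\psi$. Hence
\begin{equation}\label{EW}
E_\psi=\tfrac12W-Q+\cR,\qquad A_\psi\le C(W+Q)+\cR.
\end{equation}
Let $\tau>0$. For $y\le\min(R,y_0)$, \eqref{KO} gives $u^2\le\tau u^{r+1}+\min(\tau^{-2a},Cy^{-2a})$.
As $2a>1$, it follows that
\begin{equation}\label{u2}
\int_0^{y^*}u^2\,dy\le C\tau\int_0^{y^*}G\,dy+C\tau^{1-2a}\qquad\hbox{if }\ y^*\le\min(R,y_0).
\end{equation}
With $\tau=\delta^2$ we get $\la u^2\ra\le C\delta^2(A_\psi+S)$. In particular, $\ell^{-1}\la u|\bz|\ra=\cR$.
In the layer, problem \eqref{P} takes the form
\begin{equation}\label{zeq}
u_t={\rm div}\,\bz-g'z+Hg,\qquad\bz\cdot\nu=0\ \hbox{ on }\dO.
\end{equation}
We test it with $\psi(\xi)\chi\omega/J$, where $\omega$ is Lipschitz and $\la\omega^2\ra\le C\la u^2\ra$. This yields
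\begin{equation}\label{test2}
\la\chi\,\bz\cdot(\nabla\omega+g'\omega\bn)\ra=\la\chi Hg\omega\ra+\cR.
\end{equation}

{\it Step 2.}\/ Set $\phi=au^{1-r}$ and $\varrho=\phi-y$. Then $g=(a/\phi)^k$, $g'=k/\phi$ and
$\nabla\varrho=-\bz/g$. Consequently, for any locally Lipschitz function $b$,
\begin{equation}\label{tang}
\omega=g\,b(\varrho)\quad\Longrightarrow\quad
\nabla\omega+g'\omega\bn=\bigl(g'b(\varrho)-b'(\varrho)\bigr)\bz.
\end{equation}
First take $\omega=g\varrho=au-yg$. By \eqref{KO} we have $yg\le Cu$, so \eqref{test2} applies.
The factor in \eqref{tang} equals $a-yg'$. Moreover,
\begin{equation}\label{yg2}
aug=(2a+1)G,\qquad yg^2=ygz-y\,\partial_yG.
\end{equation}
An integration by parts gives $\la\chi Hyg^2\ra=Q+\cR$. Thus \eqref{test2} and \eqref{EW} imply
\begin{equation}\label{WN}
aW=\cN+2aQ+\cR,\qquad2aE_\psi=\cN+\cR.
\end{equation}
It remains to prove that
\begin{equation}\label{QN}
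Q\le C\cN+C\sqrt{\cN W}+\cR.
\end{equation}
Indeed, \eqref{EW}, \eqref{WN} and \eqref{QN} give $A_\psi\le C\cN+\cR\le CE_\psi+\cR$.

{\it Step 3.}\/ Put $v=y/\phi=yg'/k$, $v_0=1/(4a+2)<1/4$ and $\Lambda=2/v_0$.
Fix a smooth function $\vartheta$ with values in $[0,1]$, supported in $[v_0/2,2v_0]$ and equal to $1$ on
$[2v_0/3,v_0]$. For $s>0$ define $\vartheta_s(\xi)=\vartheta(v(\xi,s))$ and
$$\omega_s(\xi,y)=\begin{cases}sg\,(\varrho_+/s)^k&\hbox{if }y\le s,\\
sg\,\min(\varrho_+/s,\Lambda)^k&\hbox{if }y>s,\end{cases}
\qquad\omega=\int_0^{\ell/2}\vartheta_s\,\omega_s\,\frac{ds}s.$$
If $v(\xi,s)\ge v_0/2$, then $u(\xi,s)\ge cs^{-a}$ and $\varrho(\xi,s)\le\Lambda s$.
Hence $\vartheta_s\omega_s$ is continuous at $y=s$. Since $u(t)$ is bounded, $\vartheta_s=0$ for small $s$,
and $\omega$ is Lipschitz.

For $y\le s$ we have $\omega_s=a^ks^{-a}(1-v)_+^k$. For $y>s$, \eqref{KO} gives $\omega_s\le Csy^{-k}$.
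Thus $0\le\omega_s\le Cs^{1-a}/(y+s)$, and so
$$\omega(\xi,y)\le C\int_0^{\ell/2}\frac{u(\xi,s)}{y+s}\,ds.$$
Hilbert's inequality yields $\la\omega^2\ra\le C\la u^2\ra$, so that \eqref{test2} applies.

By \eqref{tang}, $\nabla\omega_s+g'\omega_s\bn=q_s\bz$ a.e. If $y<s$ or $\varrho<\Lambda s$, then
$q_s=-k(\varrho_+/s)^{k-1}v\le0$. Otherwise $q_s=\Lambda^ksg'$. Hence
$\int\vartheta_sq_s\,ds/s\le Cyg'$. Furthermore,
$$|\nabla_\xi\vartheta_s|\le Cs^a\,w(\xi,s),\qquad w:=|\nabla'u|\,{\bf 1}_{\{v\ge v_0/2,\ y\le\ell/2\}},$$
and $\la w^2\ra\le C\cN$ because $|\nabla'u|\le|\bz|$. Using Hilbert's inequality once more we obtain
\begin{align*}
\la\chi\,\bz\cdot(\nabla\omega+g'\omega\bn)\ra
&\le C\cN+C\Bigl\la\chi|\bz|\int_0^{\ell/2}\frac{w(\xi,s)}{y+s}\,ds\Bigr\ra\\
&\le C\cN+C\sqrt{\cN W}.
\end{align*}
In view of \eqref{test2}, estimate \eqref{QN} will follow from $Q\le C\la\chi g\omega\ra+\cR$.

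{\it Step 4.}\/ Fix $\xi$. Let $y_1$ be the first $y\in(0,\ell/2]$ with $v(\xi,y)=v_0$, and let $y_1=\ell/2$ if there is none.
On $(0,y_1)$ we have $yg^2=(2a+1)vG\le G/2$. Integrating the second identity in \eqref{yg2}
over $(0,y_1)$ gives
$$\int_0^{y_1}G\,dy\le2\int_0^{y_1}yg|z|\,dy+2y_1G(u(\xi,y_1)).$$
Together with \eqref{KO} this implies
\begin{equation}\label{Gy1}
\int_0^\ell G\,dy\le C\int_0^\ell u|z|\,dy+Cy_1^{-2a}.
\end{equation}
If $y_1=\ell/2$, then $y_1^{-2a}\le C_\eps\delta^{-4a}$. Let $y_1<\ell/2$.
By \eqref{KO}, $|yv_y|\le C$ wherever $v\in[v_0/2,v_0]$. Hence $v\in[2v_0/3,v_0]$ on
$[(1-c)y_1,y_1]$. For $y\le s$ in this interval we have $\vartheta_s=1$, $\omega_s\ge cy_1^{-a}$ and
$g\ge cy_1^{-a-1}$. Therefore $\int_0^\ell\chi g\omega\,dy\ge cy_1^{-2a}$.
Integrating \eqref{Gy1} against $\psi(\xi)\,dS$ we get $Q\le C\la\chi g\omega\ra+\cR$.
\end{proof}

\subsection{Local energy estimates}

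Cases I and II are now treated together. It is essential that the constants in the next lemma
do not depend on the ratio $h/R$.

\begin{lemma}\label{lem2}
Let $\psi$ be an $R$-weight and $0<h\le R$.

(i) If $R^2\le t\le T-h^2$, then $E_\psi(t)\ge-Ch^{-\beta}m_\psi$.

(ii) Let $s\ge R^2$ and let $I\subset[s,s+3R^2]$ be an interval of length $h^2$ with $\sup I\le T-h^2$. Then
\begin{equation}\label{main}
\int_I(D_\psi+h^{-2}A_\psi)\,dt\le C\bigl(E_\psi(s)_++h^{-\beta}m_\psi\bigr).
\end{equation}
If $\psi\equiv1$, then this is true for $I\subset[s,\infty)$.
\end{lemma}

\begin{proof}
Decreasing $\sigma$, we may assume $2C_1\sigma^2\le c_1$. Put $\mathcal E=E_\psi+C_1(\sigma R)^{-\beta}m_\psi$.
By \eqref{dE} and \eqref{K} with $\delta=\sigma R$,
\begin{equation}\label{dE2}
\mathcal E'\le-\frac14D_\psi+\frac1{2c_1R^2}\,\mathcal E\qquad\hbox{on }[R^2,T).
\end{equation}

(i) Let $w=-\mathcal E/m_\psi$ and suppose $w(t)\ge2C_1(\sigma R)^{-\beta}$; otherwise there is nothing to prove.
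By \eqref{dE2}, $w$ is nondecreasing on $[t,T)$ and $w'\ge D_\psi/(4m_\psi)$ there.
Use \eqref{K} with $\delta=(2C_1/w)^{1/\beta}\le\sigma R$. It gives
$w\le C_1\delta^2D_\psi/m_\psi+w/2$, hence $w'\ge cw^{1+2/\beta}$.
Therefore $h^2\le T-t\le Cw(t)^{-2/\beta}$, which proves (i).

(ii) Integrating \eqref{dE2} from $s$ and using (i) at the time $\sup I$, we obtain
$$\sup_I(E_\psi)_++\int_ID_\psi\,dt\le C\bigl(E_\psi(s)_++h^{-\beta}m_\psi\bigr).$$
For $\psi\equiv1$ we use $E'=-D_\psi$ instead of \eqref{dE2}, and no upper restriction on $I$ is needed.
Now integrate \eqref{K} with $\delta=\sigma h$ over $I$.
\end{proof}

From now on let $\|u_0\|_\infty\le c_0$, where $c_0\ge1$. In Lemma~\ref{lem3} and in the proofs of
\eqref{rate1} and \eqref{rate2}, constants may also depend on $c_0$.
By Lemma~\ref{lem1}(i) and parabolic smoothing there is $R_0=R_0(c_0)\in(0,y_0)$ such that
$$T>8R_0^2,\qquad|u|\le2c_0\ \hbox{ on }[0,8R_0^2],\qquad E(u(R_0^2))\le C.$$
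Given $x_1\in\dO$, we write $\psi_R=e^{-|x-x_1|/R}$, $A_R=A_{\psi_R}$ and $D_R=D_{\psi_R}$.
Notice that $\psi_R\le1$ is nondecreasing in $R$, and that $m_{\psi_R}\le CR^{n-1}$.

\begin{lemma}\label{lem3}
If $R\le R_0$ and $4R_0^2\le s\le T-2R^2$, then
\begin{equation}\label{Morrey}
\int_s^{s+R^2}(D_R+R^{-2}A_R)\,dt\le CR^{-\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a finite $t^*\in[4R_0^2,T]$. For $R\le R_0$ put
$$I_R=[t^*-3R^2,\,t^*-2R^2],\qquad\mathcal M(R)=R^\mu\min_{I_R}A_R.$$
Lemma~\ref{lem2}(ii), applied to the $R_0$-weight $\psi\equiv1$ with initial time $R_0^2$ and $h=R$, shows that
\begin{equation}\label{base}
\mathcal M(R)\le CR^\mu(1+R^{-\beta}).
\end{equation}
Let $\theta\le1/2$. Apply the same lemma to $\psi_R$, with $h=\theta R$ and $I=I_{\theta R}$,
starting from the time at which $A_R$ is minimal on $I_R$. Since $A_{\theta R}\le A_R$, we get
$$\mathcal M(\theta R)\le C_2\theta^\mu\mathcal M(R)+C_2\theta^{\mu-\beta},$$
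where $C_2$ is independent of $\theta$. As $\mu>0$, we can fix $\theta$ with $C_2\theta^\mu\le1/2$.
By \eqref{base}, $\mathcal M$ is bounded on $[\theta R_0,R_0]$. Iteration shows that $\mathcal M\le C$ on $(0,R_0]$,
uniformly in $x_1$ and $t^*$.
Finally, choose $t^*=s+2R^2$ and use \eqref{main} once more, with $h=R$ and $I=[s,s+R^2]$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm1} and~\ref{thm2} and Corollary~\ref{cor1}}

\begin{proof}[Proof of \eqref{rate1} and \eqref{rate2}]
Fix $t_*<T$ and write $\sup_{\Omega\times[0,t_*]}|u|=\rho^{-a}$. Put
$$R_1=\rho\ \hbox{ in Case I},\qquad R_1=\sqrt\rho\ \hbox{ in Case II}.$$
Both estimates amount to the inequality
\begin{equation}\label{goal}
R_1\ge c\min\bigl(1,\sqrt{T-t_*}\,\bigr).
\end{equation}
We may thus assume that $\rho$ is small. By the maximum principle, $|u(x_1,t_1)|=\rho^{-a}$ for some
$x_1\in\dO$ and $t_1\in(8R_0^2,t_*]$. Lemma~\ref{lem1}(ii) gives
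\begin{equation}\label{bump}
|u(x,t_1)|\ge\tfrac12\rho^{-a}\qquad\hbox{for }\ |x-x_1|\le c\rho.
\end{equation}
Denote $\|w\|_*^2=\int_{\{d<R_1\}}\psi_{R_1}w^2\,dx$.

{\it Step 1.}\/ We claim that
\begin{equation}\label{mass}
\|u(t_2)\|_*^2\ge cR_1^{2-\mu}\qquad\hbox{for some }\ t_2\in[t_1-R_1^2,t_1].
\end{equation}
In Case~I we have $2-\mu=n-2a$, so \eqref{bump} gives the claim with $t_2=t_1$.

In Case~II let $t_2=t_1-\rho$. By \eqref{KO}, $u\le C(\rho+y)^{-a}$ for $y\le y_0$ and $t\in[t_2,t_1]$.
Let $\chi(y)\ge0$ be a fixed cut-off function supported in $[0,y_0)$ and equal to $1$ on $[0,y_0/2]$.
Let $\zeta(\xi,t)$ be the heat kernel of the closed manifold $\dO$ with pole $x_1$, evaluated at time $t_1+\rho^2-t$.
We extend $\zeta$ to the layer as a function independent of $y$, and put $Y(t)=\int_\Omega\chi\zeta G\,dx$.
Testing \eqref{zeq} with $\chi\zeta g$ gives
$$Y'=\int_\Omega\bigl(\chi G(\zeta_t+\Delta\zeta)-\chi\zeta g'|\bz|^2-\chi'\zeta gz+\chi\zeta Hg^2\bigr)\,dx.$$
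Here $|\zeta_t+\Delta\zeta|\le Cy(|\nabla_\xi\zeta|+|\nabla_\xi^2\zeta|)$, and the $L_1(\dO)$-norm of the
last bracket is at most $C/(t_1+\rho^2-t)$. Moreover, $\int_0^{y_0}yG\,dy\le C\rho^{1-2a}$ and $g^2\le CG/\rho$.
The term with $\chi'$ is bounded due to \eqref{KO}. Hence
$$Y'\le\frac C\rho\,Y+\frac{C\rho^{1-2a}}{t_1+\rho^2-t}+C\qquad\hbox{on }[t_2,t_1].$$
By \eqref{bump}, $Y(t_1)\ge c\rho^{-2a}$. Since $\rho$ is small, Gronwall's inequality implies $Y(t_2)\ge c\rho^{-2a}$.
The region $y\ge R_1$ contributes at most $CR_1^{-2a}=C\rho^{-a}$ to $Y(t_2)$, and so it can be discarded.
For $y<R_1$, the Gaussian upper bound gives $\zeta(t_2)\le CR_1^{1-n}\psi_{R_1}$. Also $G\le Cu^2/\rho$.
Therefore $\|u(t_2)\|_*^2\ge cR_1^{n-1}\rho^{1-2a}=cR_1^{2-\mu}$.

{\it Step 2.}\/ There is $\gamma>0$ such that for all $L\ge1$ and $t\in[t_2,T)$,
\begin{equation}\label{Poinc}
\|u(t)\|_*^2\le CLR_1^2A_{R_1}(t)+CL^{-\gamma}R_1^{2-\mu}.
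\end{equation}
In Case~II this is a consequence of \eqref{u2} with $\tau=LR_1^2$, and $\gamma=2a-1$.
In Case~I it holds with $\gamma=2a$, because
$$\int_0^{R_1}u^2\,dy\le2R_1u^2(\xi,0)+2R_1^2\int_0^{R_1}u_y^2\,dy$$
and $u^2\le LR_1|u|^{r+1}+(LR_1)^{-2a}$.

{\it Step 3.}\/ Let $1\le L_1\le L_2$, and suppose that
\begin{equation}\label{contra}
L_2R_1\le R_0\qquad\hbox{and}\qquad2(L_2R_1)^2\le T-t_*.
\end{equation}
We apply \eqref{Morrey} with $s=t_2$ twice. For $R=L_1R_1$ it provides a time
$t\in[t_2,t_2+(L_1R_1)^2]$ at which $A_{R_1}(t)\le C(L_1R_1)^{-\mu}$. For $R=L_2R_1$ it gives
$$\|u(t)-u(t_2)\|_*^2\le(t-t_2)\int_{t_2}^tD_{L_2R_1}\le CL_1^2L_2^{-\mu}R_1^{2-\mu}.$$
Combining this with \eqref{mass} and \eqref{Poinc}, we arrive at
$$c\le C\bigl(L^{-\gamma}+LL_1^{-\mu}+L_1^2L_2^{-\mu}\bigr).$$
This is false if $L$, $L_1$ and $L_2$ are chosen large in this order.
For that choice \eqref{contra} cannot hold, and \eqref{goal} follows.
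\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} and Corollary~\ref{cor1}]
Estimate \eqref{rate1} has just been proved, and the lower bound for $\|u(t)\|_\infty$ is
contained in Lemma~\ref{lem1}(i). To get \eqref{Elow}, let $h^2=R^2=\min(1,(T-t)/2)$.
Apply Lemma~\ref{lem2}(i) with $\psi\equiv1$ at the time $t+h^2$, and use $E(u(t))\ge E(u(t+h^2))$.

Assertion (i) of the corollary is immediate from \eqref{Elow}.
For (ii), let $\tau=T-t$ be small. The two-sided bound for $\|u\|_\infty$ and Lemma~\ref{lem1}(ii) show that
$|u(t)|\ge c_2\tau^{-a/2}$ on a set of measure at least $c\tau^{n/2}$.
If $L$ is large and fixed, then \eqref{rate1} gives $|u(t-L\tau)|\le\frac12c_2\tau^{-a/2}$. Hence
$$c\tau^{n/2-a}\le\|u(t)-u(t-L\tau)\|_2^2\le L\tau\bigl(E(u(R_0^2))-E(u(t))\bigr),$$
which proves (ii).

As for (iii), $T_{max}$ is lower semicontinuous by continuous dependence.
Suppose $u_{0,j}\to u_0$ and $T_{max}(u_{0,j})\ge T+\delta$, where $T=T_{max}(u_0)<\infty$ and $\delta>0$.
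By \eqref{rate1}, the corresponding solutions are uniformly bounded on $[0,T]$.
Then $u$ is bounded on $[0,T)$, a contradiction.
Global solutions are bounded by \eqref{rate1}, and $E$ is a strict Lyapunov functional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Only (i) and (ii) remain to be proved. Let $\phi>0$ and $U=(a/\phi)^a$. Then
$$U_t-\Delta U+f(U)=-g(U)\,\mathcal L\phi,\qquad U_\nu-g(U)=-g(U)(\phi_\nu+1),$$
where $\mathcal L\phi:=\phi_t-\Delta\phi-k(1-|\nabla\phi|^2)/\phi$.

(i) After a shift in time we have $u_0\ge c>0$. Fix $x_0\notin\overline\Omega$ and let
$$\phi=\sqrt{R^2-2(n-1)t}-|x-x_0|.$$
As long as $\phi>0$ on $\overline\Omega$, we have $\mathcal L\phi\ge0$ and $\phi_\nu\ge-1$. So $U$ is a subsolution,
and $U(0)\le u_0$ if $R$ is large. Since $n\ge2$, $U$ blows up in finite time, and so does $u$.

(ii) It suffices to show that $\|u_0\|_\infty\le M$ implies $T\ge cM^{1-r}$ for large $M$.
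Put $\gamma=k+1\in(2,2k)$ and let $\Phi$ be the solution of $\Phi'=(1-\Phi^\gamma)^{1/2}$, $\Phi(0)=0$.
It reaches the value $1$ at some finite $\eta_0$, and $\Phi(\eta)=1$ for $\eta\ge\eta_0$. We have
$$1-\Phi'^2=\Phi^\gamma,\qquad-\frac\gamma2\Phi^{\gamma-1}\le\Phi''\le0,\qquad
0\le\Phi-\eta\Phi'\le C_3\Phi^{\gamma-1},$$
where the last bound follows from $(\Phi-\eta\Phi')'=-\eta\Phi''$.
Fix $c_3>0$ with $k_1:=C_3c_3+\gamma/2<k$. For $K\ge1$ and $\delta_0>0$, set
$$\phi=\delta(t)+s(t)\,\Phi\bigl(d(x)/s(t)\bigr),\qquad s(t)=(K^2\delta_0^2+2c_3t)^{1/2}.$$
Then $\phi_\nu=-1$. As long as $0<\delta\le\delta_0$ and $s\eta_0\le y_0$,
$$\mathcal L\phi\le\delta'+C+\frac{\Phi^{\gamma-1}}s\Bigl(k_1-\frac{k\Phi}{\Phi+\delta/s}\Bigr)
\le\delta'+C_4\bigl(1+\delta_0^{\gamma-1}s^{-\gamma}\bigr),$$
since the bracket is positive only where $\Phi\le k_1\delta/((k-k_1)s)$.
Define $\delta$ by $\delta(0)=\delta_0$ and $\delta'=-C_4(1+\delta_0^{\gamma-1}s^{-\gamma})$.
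Because $\gamma>2$, we can fix $K$ so large that
$$C_4\int_0^\infty\delta_0^{\gamma-1}s^{-\gamma}\,dt=CK^{2-\gamma}\delta_0\le\delta_0/2.$$
Let $\delta_0=aM^{1-r}/(K+1)$. For $t\le\delta_0/(4C_4)$ we then have $\delta\ge\delta_0/4$,
and also $s\eta_0\le y_0$ if $M$ is large. On this interval $U$ is a bounded supersolution with $U(0)\ge M$.
Hence $|u|\le U$ there, and $T\ge\delta_0/(4C_4)=cM^{1-r}$.
\end{proof}

\end{document}
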